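\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\md}{{\mathrm{d}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{center}
{\LARGE Sharp limits on volume fluctuations\\[2mm] in loop quantum cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the solvable model of loop quantum cosmology, states are often restricted to the positive part of the spectrum of the generator of evolution. It is shown here that a non-decreasing function $W\geq1$ of the volume has a finite expectation value in some such state if and only if $\int^{\infty}\log W(v)\,\md v/(v\log^2v)$ converges. The same criterion decides whether an expectation value of $W$ can stay finite under evolution, also in the standard second-order models. Finiteness of a moment of the logarithm of the volume is preserved in all states precisely if its order is less than three (five in the second-order models), which proves a conjecture of Kami\'nski. The range of asymptotic fluctuations of this logarithm is determined. In the solvable model, they cannot prevent a bounce of the geometric mean of the volume.
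\end{abstract}

\section{Introduction}

A flat isotropic universe with a free massless scalar $\phi$ can be described by a canonical pair $(Q,P)$, where $|Q|$ measures the volume and $P$ the Hubble parameter. If $\phi$ serves as time and holonomy modifications are included, evolution is generated by $H_{\delta}=|H_{\delta}'|$, where $H_{\delta}'=Q\sin(\delta P)/\delta$ and $\delta>0$. The functions $Q$, $H'_{\delta}$ and $Q\cos(\delta P)$ span an ${\rm sl}(2,\R)$ algebra. The quantum model is therefore solvable whenever the absolute value can be dropped \cite{BouncePert}. This is the case for {\em positive-energy states}, which are supported on the positive part of the spectrum of $\hat{H}_{\delta}'$.

Classically, the volume bounces like a hyperbolic cosine. In the equations for expectation values, a large fluctuation $\Delta Q$ can turn this behavior into a non-bouncing one \cite{NonBouncing}. Bojowald \cite{Fluct} therefore asked whether positivity of the energy limits volume fluctuations. By superposing the two signs of $Q$, he concluded that it does not significantly limit them.

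That construction assumes that $\langle\hat{Q}\rangle$ and $\Delta Q$ exist for each sign. The domain of the volume operator is, however, a delicate matter \cite{Varadarajan,Domain}. Kami\'nski \cite{Kaminski} showed by an analyticity argument that no state of the standard models \cite{APS,ACS,MMO} has a finite volume expectation value at two different times, and the same holds for all positive powers of the volume \cite{Dressed}. (See \cite{Elizaga} for proposals to avoid this difficulty.) He conjectured that the expectation value of the logarithm of the volume is well behaved. These results do not cover functions that grow more slowly than every power.

Here we determine exactly how thin the tail of a volume distribution can be. By Theorem~\ref{t:Tail}, a non-decreasing function $W\geq1$ of the volume has a finite expectation value in some positive-energy state if and only if
\begin{equation}\label{Crit}
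 \int_e^{\infty}\frac{\log W(v)}{v\log^2v}\,\md v<\infty\,.
\end{equation}
No regularity of $W$ is assumed. If (\ref{Crit}) holds, a dense set of states has finite $\langle W\rangle$ at all times. If it fails, no state has finite $\langle W\rangle$ at two times. For the standard models, the obstructions of \cite{Kaminski,Dressed} are the special case $W(v)=v^{\epsilon}$.

In particular, $\Delta Q$ is never finite in a positive-energy state, and the question of \cite{Fluct} should be asked about the logarithm of the volume. Theorem~\ref{t:Log} gives a necessary and sufficient condition for any moment of this logarithm to stay finite. It contains Kami\'nski's conjecture for the standard models. Theorem~\ref{t:Range} shows that logarithmic fluctuations have no upper limit, even if the sign of $Q$ and the entire energy distribution are fixed, and it gives their exact asymptotic range. Proposition~\ref{p:Bounce} shows that they do not remove the bounce.

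The proofs rely on the theorem of Paley and Wiener \cite{PW}, which Khalfin \cite{Khalfin} applied to the decay of unstable states, and on a construction of Ingham \cite{Ingham}. The comparison of the two signs of the energy at two times is taken from \cite{Kaminski}. The description of early and late times follows the scattering picture of Kami\'nski and Paw\l owski \cite{Recall}.

\section{Eigenstates}

We first bring the different quantizations into a common form. We then show that the expansion in eigenstates is close to a Fourier transformation between the energy and the logarithm of the volume, and use this fact to derive (\ref{Crit}). The letter $C$ denotes constants that may change from line to line.

\subsection{Hamiltonians}\label{s:Ham}

The eigenvalue equation studied in \cite{Fluct} belongs to the operator
\[
 (\hat{H}_{\delta}'\psi)(Q)=\frac{i}{2\delta}\bigl((Q+\hbar\delta)\psi(Q+\hbar\delta)-Q\psi(Q-\hbar\delta)\bigr)
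\]
on $\ell^2(\hbar\delta{\mathbb Z})$, which preserves the sectors $Q\geq0$ and $Q<0$. For $n\geq1$, put $\psi_n=i^n\psi((n-1)\hbar\delta)$ in the first sector and $\psi_n=i^n\psi(-n\hbar\delta)$ in the second. With $\hbar=1$, the operator takes in either sector the form
\begin{equation}\label{Jacobi}
 (\hat{H}'\psi)_n=\tfrac12(a_n\psi_{n+1}+a_{n-1}\psi_{n-1})\,,\qquad a_0=0\,,
\end{equation}
with $a_n=n$. To include other factor orderings, we allow any positive $a_1,a_2,\ldots$ with
\begin{equation}\label{an}
 a_n=n+\beta+O(1/n)
\end{equation}
for a real constant $\beta$. Since $\sum1/a_n=\infty$, Carleman's criterion shows that $\hat{H}'$ is essentially self-adjoint on finitely supported sequences.

A {\em state} is a unit vector in one sector. It evolves by $\psi(\phi)=e^{-i\phi\hat{H}}\psi$ with $\hat{H}=|\hat{H}'|$. We write $e_n$ for the standard basis and measure the volume by the multiplication operator $\hat{n}$, which differs from $|\hat{Q}|/\hbar\delta$ by at most one. Expectation values of functions of $|\hat{Q}|$ are sums over the two sectors, so questions of finiteness reduce to a single sector.

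The second-order models are included as well. Up to constant factors, those of \cite{APS,ACS} have the Hamiltonian $\sqrt{\Theta}$, where
\[
 (\Theta f)(v)=-B(v)^{-1}\left[(v+\tfrac12)\bigl(f(v+1)-f(v)\bigr)-(v-\tfrac12)\bigl(f(v)-f(v-1)\bigr)\right]
\]
and $1/B(v)=v+O(1/v)$. As in \cite{Kaminski}, we take $v=1,2,\ldots$, $f(0)=0$ and $\|f\|^2=\sum B|f|^2$. Put
\[
 \psi_{2v}=(-1)^v\sqrt{B(v)}f(v)\,,\qquad a_{2v-1}=2\sqrt{\frac{v-1/2}{B(v)}}\,,\qquad a_{2v}=2\sqrt{\frac{v+1/2}{B(v)}}\,.
\]
Then (\ref{an}) holds with $\beta=1/2$, and $\Theta$ is the restriction of $\hat{H}'^2$ to even $n$. The operator of \cite{MMO} is defined from the outset as such a square. Since $(-1)^{\hat{n}}$ anticommutes with $\hat{H}'$, it commutes with $\hat{H}$. The second-order models are therefore obtained by restricting $\hat{H}$ to states supported on even $n$.

\subsection{Eigenstates of $\hat{H}'$}

Let $p_n(z)$ be the polynomials defined by $p_1=1$ and $a_np_{n+1}+a_{n-1}p_{n-1}=2zp_n$. They have real coefficients and obey $p_n(-z)=(-1)^{n-1}p_n(z)$. Asymptotic formulas of the following type are well known \cite{Recall,Kaminski,Yafaev}. We give a derivation because we need a bound on an entire strip, including $z=0$.

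\begin{lemma}\label{l:Asym}
There are a constant $C_0$ and a function $g$, continuous on the strip $|{\rm Im}z|\leq1/4$ and analytic in its interior, such that on this strip
\begin{gather}
 p_n(z)=n^{-1/2}\left(i^{n-1}g(z)n^{-iz}+(-i)^{n-1}g(-z)n^{iz}\right)+r_n(z)\,,\label{Asym}\\
 |g(z)|+n^{3/4}|r_n(z)|\leq C_0e^{C_0|z|^2}\,.\label{AsymBound}
\end{gather}
For real $\lambda$, $g(-\lambda)=\overline{g(\lambda)}\neq0$. The spectral measure of $\hat{H}'$ in the state $e_1$ is $\md\lambda/(2\pi|g(\lambda)|^2)$.
\end{lemma}

\begin{proof}
For odd $n$, let $Y_n=i^{n-1}\sqrt{n}\,(p_n,p_{n+1})^T$. The recurrence gives $Y_{n+2}=T_nY_n$ with the invertible matrix
\[
 T_n=\sqrt{\frac{n+2}{n}}\begin{pmatrix}1&0\\2z/a_{n+2}&a_{n+1}/a_{n+2}\end{pmatrix}
 \begin{pmatrix}a_n/a_{n+1}&-2z/a_{n+1}\\0&1\end{pmatrix}.
\]
Let $R(t)=\left(\begin{smallmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{smallmatrix}\right)$, which has norm $e^{|{\rm Im}t|}$. By (\ref{an}), $a_n/a_{n+1}=1-1/n+O(n^{-2})$. Hence, uniformly on the strip,
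\[
 T_n=R\bigl(z\log(1+2/n)\bigr)+O\bigl((1+|z|^2)n^{-2}\bigr)\,.
\]
The vectors $Z_n=R(-z\log n)Y_n$ therefore obey $Z_{n+2}=(1+D_n)Z_n$ with $\|D_n\|\leq C(1+|z|^2)n^{-3/2}$. This bound is summable, so $Z_n$ converges locally uniformly to a vector $Z=(\xi,\eta)^T$, and
\[
 \|Z\|+n^{1/2}\|Z_n-Z\|\leq Ce^{C|z|^2}\,.
\]
The limit is non-zero because all factors $1+D_n$ are invertible. The function $\xi$ is even, $\eta$ is odd, and both are real on $\R$.

Put $g=(\xi-i\eta)/2$. The first component of $Y_n=R(z\log n)Z+O(e^{C|z|^2}n^{-1/4})$ gives (\ref{Asym}) and (\ref{AsymBound}) for odd indices. The second gives them for even indices, since $(n+1)^{-1/2\pm iz}-n^{-1/2\pm iz}=O((1+|z|)n^{-5/4})$.

To find the spectral measure, let $M_n$ be the upper left $n\times n$ block of $\hat{H}'$, with its last diagonal entry replaced by $-ia_n/2$. Then $\|(M_n-z)^{-1}\|\leq1/{\rm Im}z$ for ${\rm Im}z>0$, and
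\[
 (M_n-\lambda)(p_1,\ldots,p_n)^T=-\tfrac12a_n(p_{n+1}+ip_n)e_n\,.
\]
For real $\lambda$ the right-hand side is non-zero, so $M_n$ has no real eigenvalues. The rational function $m_n(z)=(e_1,(M_n-z)^{-1}e_1)$ is thus the Stieltjes transform of the probability density
\[
 \frac{{\rm Im}\,m_n(\lambda)}{\pi}=\frac{a_n}{2\pi}\left|(e_1,(M_n-\lambda)^{-1}e_n)\right|^2=\frac{2}{\pi a_n(p_n^2+p_{n+1}^2)}\,.
\]
Along odd $n$, this density converges locally uniformly to $2/(\pi\|Z\|^2)=1/(2\pi|g|^2)$. Because finitely supported sequences form a core, $m_n(z)\to(e_1,(\hat{H}'-z)^{-1}e_1)$ for ${\rm Im}z>0$. The densities therefore also converge weakly to the spectral measure.
\end{proof}

By the spectral theorem for Jacobi matrices, the functions $u_n=p_n/(\sqrt{2\pi}|g|)$ form an orthonormal basis of $L^2(\R)$. Every vector $\psi$ has an {\em amplitude} $c=\sum_n\psi_nu_n$, on which $\hat{H}'$ acts by multiplication with $\lambda$. Positive energy means that $c(\lambda)=0$ for $\lambda<0$. Support on even $n$ means that $c$ is odd.

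We write ${\cal F}[f](x)=(2\pi)^{-1/2}\int f(\lambda)e^{-i\lambda x}\md\lambda$, fix $K=C_0+1$, and define
\[
 \omega(\lambda)=\sqrt{2\pi}\,|g(\lambda)|e^{-K\lambda^2}\,,\qquad G_n={\cal F}[\omega u_n]={\cal F}[e^{-K\lambda^2}p_n]\,.
\]
The function $\omega$ is smooth, strictly positive and bounded by $Ce^{-\lambda^2}$. The expansion of $c$ and Plancherel's formula give, respectively,
\begin{align}
 {\cal F}[\omega c](x)&=\sum_n\psi_nG_n(x)&&\mbox{for every }\psi\,,\label{Forward}\\
 \psi_n&=\int\overline{G_n(x)}\,{\cal F}[c/\omega](x)\,\md x&&\mbox{if $c$ has compact support}\,.\label{Backward}
\end{align}
Both relations are almost local in $\log n$:

\begin{lemma}\label{l:Kernel}
With $d(n,x)=\bigl|\log n-|x|\bigr|$, we have $|G_n(x)|\leq Cn^{-1/2}e^{-d(n,x)/4}$.
\end{lemma}

\begin{proof}
Let $f(z)$ be one of $g(z)$, $g(-z)$ and $n^{3/4}r_n(z)$. Shifting the contour to ${\rm Im}z=\pm1/4$ and using (\ref{AsymBound}), we obtain $|{\cal F}[e^{-K\lambda^2}f](y)|\leq Ce^{-|y|/4}$. By (\ref{Asym}),
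\[
 |G_n(x)|\leq Cn^{-1/2}\left(e^{-|x+\log n|/4}+e^{-|x-\log n|/4}+e^{-(|x|+\log n)/4}\right).
\]
Each of the three exponentials is at most $e^{-d(n,x)/4}$.
\end{proof}

The sum of $1/n$ over any unit interval of $\log n$ is at most two. Hence, for every $\epsilon>0$,
\begin{equation}\label{Sum}
 \sup_x\sum_nn^{-1}e^{-\epsilon d(n,x)}<\infty\,,\qquad \sup_n\int e^{-\epsilon d(n,x)}\md x<\infty\,.
\end{equation}

\subsection{Existence of positive-energy solutions with thin tails}

We use the following part of \cite[Theorem XII]{PW}. If $f\in L^2(\R)$ is non-zero and vanishes on a half-line, then
\begin{equation}\label{PW}
 \int_{-\infty}^{\infty}\frac{\bigl|\log|{\cal F}[f](x)|\bigr|}{1+x^2}\,\md x<\infty\,.
\end{equation}

\begin{theo}\label{t:Tail}
Assume (\ref{an}), and let $W\colon[1,\infty)\to[1,\infty)$ be non-decreasing. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The integral (\ref{Crit}) converges.
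\item[(ii)] Some positive-energy state has finite $\langle W(\hat{n})\rangle$.
\item[(iii)] Some state has finite $\langle W(\hat{n})\rangle$ at two different times.
\item[(iv)] For every open $I\subset\R$, the states with amplitude supported in $I$ and finite $\langle W(\hat{n})\rangle$ at all times are dense in the unit sphere of $L^2(I)$.
\end{enumerate}
\end{theo}

\begin{proof}
With $w(x)=\log W(e^x)$, statement (i) reads $\int_1^{\infty}w(x)x^{-2}\md x<\infty$. Any non-negative, non-decreasing function with this property is $o(x)$, because $w(x)/x\leq\int_x^{\infty}w(t)t^{-2}\md t$. Clearly, (iv) implies (ii) and (iii).

{\em (ii) implies (i).} Let $\psi$ be any state with finite $\langle W(\hat{n})\rangle$, and let $x\geq0$. Evaluate (\ref{Forward}) at $2x$ and split the sum at $\log n=x$. In the upper part, $\sum|\psi_n|^2\leq Ce^{-w(x)}$, while $\sum|G_n(2x)|^2\leq C$ by Lemma~\ref{l:Kernel} and (\ref{Sum}). In the lower part, $d(n,2x)\geq x$, so $\sum|G_n(2x)|^2\leq Ce^{-x/4}$. The Cauchy--Schwarz inequality gives
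\begin{equation}\label{Decay}
 |{\cal F}[\omega c](2x)|\leq Ce^{-w_0(x)/8}\,,\qquad w_0(x)=\min(w(x),x)\,.
\end{equation}
If $\psi$ has positive energy, (\ref{PW}) applies to $\omega c$ and yields $\int_1^{\infty}w_0(x)x^{-2}\md x<\infty$. Since $w_0$ is non-decreasing, $w_0(x)=o(x)$. Thus $w_0=w$ for large $x$, and (i) follows.

{\em (iii) implies (i).} We may take the two times to be $0$ and $\phi\neq0$. Define
\[
 f_{\pm}(\lambda)=\left(e^{-i|\lambda|\phi}-e^{\pm i\lambda\phi}\right)\omega(\lambda)c(\lambda)\,.
\]
Each $f_{\pm}$ vanishes on a half-line. At least one is non-zero, because $|f_+|+|f_-|=2|\sin(\lambda\phi)\omega c|$. If $c_{\phi}$ is the amplitude of $\psi(\phi)$, then
\[
 {\cal F}[f_{\pm}](x)={\cal F}[\omega c_{\phi}](x)-{\cal F}[\omega c](x\mp\phi)\,.
\]
Both $c$ and $c_{\phi}$ obey (\ref{Decay}), so $|{\cal F}[f_{\pm}](3x)|\leq Ce^{-w_0(x)/8}$ for $x\geq|\phi|$. Now (\ref{PW}) gives (i) as before.

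{\em (i) implies (iv).} Let $\Omega(x)=w(4x)+\sqrt{x}$ and $x_j=\inf\{x\geq1:\Omega(x)\geq j\}$ for $j\geq1$. Then
\[
 \sum_j\frac{1}{x_j}=\int_1^{\infty}\frac{\lfloor\Omega(x)\rfloor}{x^2}\,\md x<\infty\,.
\]
Following \cite{Ingham}, let $\chi$ be the convolution of the uniform probability distributions on $[-e/x_j,e/x_j]$ for all $j>j_0$. Its support shrinks to the origin as $j_0\to\infty$. Its characteristic function is $\prod_{j>j_0}\sin(ex/x_j)/(ex/x_j)$. All factors have modulus at most one, and those with $x_j\leq|x|$ have modulus at most $1/e$. For $|x|\geq1$ there are at least $\Omega(|x|)-j_0-1$ factors of the second kind. Hence $|{\cal F}[\chi](x)|\leq Ce^{-\Omega(|x|)}$.

By linearity, it suffices to approximate a continuous $c_0$ with compact support in $I\cap(0,\infty)$ or in $I\cap(-\infty,0)$. Put $c=\omega\,(\chi*(c_0/\omega))$. For large $j_0$ this function is supported in the same open set, and it tends to $c_0$ in $L^2$ as $j_0\to\infty$. The function $b={\cal F}[c/\omega]$ obeys $|b(x)|\leq Ce^{-\Omega(|x|)}$. Since $\lambda$ has one sign on the support of $c$, (\ref{Backward}) gives
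\[
 \psi_n(\phi)=\int\overline{G_n(x)}\,b(x\pm\phi)\,\md x\,.
\]
Let $y=\log n\geq4|\phi|$. By Lemma~\ref{l:Kernel}, the region $|x|\leq y/2$ contributes at most $Cn^{-1/2}e^{-y/8}$. Elsewhere $|x\pm\phi|\geq y/4$, so the contribution is at most $Cn^{-1/2}e^{-\Omega(y/4)}$. Therefore,
\[
 W(n)|\psi_n(\phi)|^2\leq\frac{C}{n}\left(e^{w(y)-y/4}+e^{-\sqrt{y}}\right),
\]
which is summable because $w(y)=o(y)$.
\end{proof}

For instance, a function equal to $\exp(\log v/(\log\log v)^a)$ at large $v$ obeys (\ref{Crit}) precisely if $a>1$. For $a=1$ it grows more slowly than any power of $v$, and yet its expectation value is infinite in every positive-energy state. By (iv), confining the energy to a short interval, however close to zero, excludes no further functions $W$.

The projection to even $n$ commutes with $\hat{H}$ and $W(\hat{n})$. In the second-order models, (\ref{Crit}) thus implies that a dense set of states has finite $\langle W\rangle$ at all times. If (\ref{Crit}) fails, no state has finite $\langle W\rangle$ at two times.

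The equivalence of (i) and (ii) also holds for $\delta=0$, where $x=\log|Q|$ has the probability density $|{\cal F}[c](-x)|^2$. Applying $\log t\leq t$ to $t=e^{w(x)}|{\cal F}[c](-x)|^2$ and using (\ref{PW}) gives (i) from (ii). The amplitude $\chi*c_0$ gives the converse.

\section{Moments}

According to Theorem~\ref{t:Tail}, volume fluctuations of a positive-energy state cannot be measured by moments of $\hat{Q}$. We now use $\hat{L}=\log\hat{n}$ instead, and determine first when its moments exist and then which values its fluctuations can take.

\subsection{Existence of moments}

For $s\geq0$, let ${\cal D}_s$ be the domain of $\hat{L}^s$, and let ${\cal H}^s$ be the Sobolev space with norm $\|f\|_s=\|(1+|x|)^s{\cal F}[f]\|_{L^2}$. Fix a smooth, real, even function $\zeta$ of compact support that equals one near the origin, and put $S(\lambda)=(1-\zeta(\lambda))\sgn\lambda$.

\begin{lemma}\label{l:Sob}
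Let $s\geq0$.
\begin{enumerate}
\item[(a)] Every $\psi\in{\cal D}_s$ obeys $\|\omega c\|_s\leq C\|(1+\hat{L})^s\psi\|$. In particular, $c$ is locally in ${\cal H}^s$.
\item[(b)] For amplitudes supported in a fixed compact interval,
\[
 \left\|\bigl(1+\bigl|\hat{L}-|\phi|\bigr|\bigr)^se^{-i\phi\hat{H}'}\psi\right\|\leq C\|c\|_s
\]
with $C$ independent of $\phi$.
\item[(c)] The operators $e^{-it\hat{H}'}$ and $S(\hat{H}')$ map ${\cal D}_s$ into itself.
\end{enumerate}
\end{lemma}

For $a_n=n$, $s=1$ and $\phi=0$, Bizeul and Klartag \cite{BK} have proved a version of (b) that does not require compact support.

\begin{proof}
By (\ref{Sum}) and the Cauchy--Schwarz inequality, the kernel $n^{-1/2}e^{-d(n,x)/8}$ defines a bounded operator between $L^2(\R)$ and $\ell^2$. By Lemma~\ref{l:Kernel}, a multiple of it dominates $(1+d)^s|G_n(x)|$. Part (a) now follows from (\ref{Forward}) and $1+|x|\leq(1+d)(1+\log n)$.

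For (b), the evolution replaces ${\cal F}[c/\omega](x)$ in (\ref{Backward}) by ${\cal F}[c/\omega](x+\phi)$. We use $1+\bigl|\log n-|\phi|\bigr|\leq(1+d)(1+|x+\phi|)$ together with $\|c/\omega\|_s\leq C\|c\|_s$, which holds because $1/\omega$ is smooth.

For (c), let $\Lambda_{\kappa}=(\kappa+\min(\hat{L},M))^s$ with $\kappa\geq1$ and $M>0$. This operator is invertible and differs from a multiple of the identity in finitely many entries. Ratios of its neighboring entries are $1+O(1/(n\kappa))$, while $a_n=O(n)$. Hence $\Lambda_{\kappa}\hat{H}'\Lambda_{\kappa}^{-1}-\hat{H}'$ has norm at most $C/\kappa$, with $C$ independent of $\kappa$ and $M$. The Dyson series gives
\[
 \|\Lambda_{\kappa}e^{-it\hat{H}'}\Lambda_{\kappa}^{-1}-e^{-it\hat{H}'}\|\leq e^{C|t|/\kappa}-1\,.
\]
For $|t|\leq1$ take $\kappa=1$. For $|t|>1$ take $\kappa=|t|$ and use $\Lambda_1\leq\Lambda_{\kappa}\leq\kappa^s\Lambda_1$. In both cases,
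\begin{equation}\label{Growth}
 \|\Lambda_1e^{-it\hat{H}'}\Lambda_1^{-1}-e^{-it\hat{H}'}\|\leq C|t|(1+|t|)^s\,.
\end{equation}
Since $S'$ is smooth, even and compactly supported, $S(\lambda)=\int h(t)t^{-1}\sin(t\lambda)\md t$ with a Schwartz function $h$. The corresponding formula for $S(\hat{H}')$ converges absolutely on finitely supported sequences. By (\ref{Growth}),
\[
 \|\Lambda_1S(\hat{H}')\Lambda_1^{-1}-S(\hat{H}')\|\leq C\int|h(t)|(1+|t|)^s\md t<\infty\,.
\]
Both bounds are independent of $M$, and (c) follows by monotone convergence as $M\to\infty$.
\end{proof}

\begin{theo}\label{t:Log}
Assume (\ref{an}). Let $k>0$ be real, let $\psi$ be a state with finite $\langle\hat{L}^k\rangle$, and let $\phi\neq0$. Then $\psi(\phi)$ has finite $\langle\hat{L}^k\rangle$ if and only if
\begin{equation}\label{Vanish}
 c^{(j)}(0)=0\qquad\mbox{for all integers }0\leq j\leq\frac{k-3}{2}\,.
\end{equation}
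\end{theo}

\begin{proof}
Put $s=k/2$. By Lemma~\ref{l:Sob}(a), $c$ is locally in ${\cal H}^s$, so the derivatives in (\ref{Vanish}) exist. Write
\[
 e^{-i\phi|\lambda|}=\cos(\phi\lambda)-iS(\lambda)\sin(\phi\lambda)-i|\lambda|q(\lambda)\,,\qquad q(\lambda)=\zeta(\lambda)\frac{\sin(\phi\lambda)}{\lambda}\,.
\]
The first two terms preserve ${\cal D}_s$ by Lemma~\ref{l:Sob}(c). By parts (a) and (b), $\psi(\phi)\in{\cal D}_s$ is then equivalent to $|\lambda|qc\in{\cal H}^s$. The function $q$ is smooth and compactly supported, and $q(0)=\phi\neq0$. The condition therefore says that $|\lambda|c$ is in ${\cal H}^s$ near the origin.

Write $s=m+r$ with an integer $m$ and $0\leq r<1$. Multiplication by a Lipschitz function locally preserves ${\cal H}^0$ and ${\cal H}^1$, and by interpolation ${\cal H}^r$. This settles the case $m=0$. For $m\geq1$, consider the formula
\[
 (|\lambda|c)^{(l)}=l\sgn(\lambda)\,c^{(l-1)}+|\lambda|c^{(l)}\,.
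\]
It holds for $l=1$. For $l<m$, its derivative is the same formula for $l+1$ with an additional point mass $2lc^{(l-1)}(0)$ at the origin. Thus $|\lambda|c$ is locally in ${\cal H}^m$ if and only if $c^{(j)}(0)=0$ for all $j\leq m-2$.

In this case, $(|\lambda|c)^{(m)}$ differs from $mc^{(m-1)}(0)\sgn\lambda$ by a function that is locally in ${\cal H}^r$. The sign function is locally in ${\cal H}^r$ precisely for $r<1/2$. The further condition $c^{(m-1)}(0)=0$ is therefore needed precisely for $r\geq1/2$. Together, these conditions are (\ref{Vanish}).
\end{proof}

Condition (\ref{Vanish}) is empty for $k<3$. Hence, in every state, each of $\langle\hat{L}\rangle$ and $\Delta L$ is finite at all times once it is finite at one time. This proves the conjecture of \cite{Kaminski} for the models of Section~\ref{s:Ham}. The bound on $k$ is optimal: the state $e_1$ has $c(0)\neq0$, so its third moment is infinite at every $\phi\neq0$.

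In the second-order models $c$ is odd, and finiteness is preserved for all $k<5$. The state $e_2$, which has $c'(0)\neq0$, shows that this fails for $k=5$. In a positive-energy state, (\ref{Vanish}) holds automatically for every $k$.

\subsection{Range of fluctuations}

\begin{defi}
A state is {\em admissible} if its amplitude has compact support in $[0,\infty)$ and $\langle\hat{L}^2\rangle$ is finite. For such a state we write
\[
 \rho=|c|^2\,,\qquad \nu={\rm Im}(c'/c)\,,\qquad \sigma_0^2=\int\bigl((\sqrt{\rho})'\bigr)^2\md\lambda\,,
\]
and denote by $\langle f\rangle_{\rho}$ and $\Delta_{\rho}f$ the mean and standard deviation of $f(\lambda)$ with respect to $\rho$.
\end{defi}

By Lemma~\ref{l:Sob}, the condition on $\langle\hat{L}^2\rangle$ is equivalent to $c\in{\cal H}^1$. Let $\theta$ be a smooth branch of $\arg g$ on $\R$. The next lemma is the form of the scattering picture \cite{Recall} that we need.

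\begin{lemma}\label{l:Scatt}
Let $\psi$ be a positive-energy state and $F_{\pm}(y)={\cal F}[ce^{\mp i\theta}](\mp y)$. As $\phi\to\pm\infty$, the distribution of $\hat{L}-|\phi|$ in $\psi(\phi)$ converges weakly to $|F_{\pm}(y)|^2\md y$. If $\psi$ is admissible, then
\begin{equation}\label{Limits}
 \langle\hat{L}\rangle-|\phi|\to\langle\theta'\mp\nu\rangle_{\rho}\,,\qquad
 (\Delta L)^2\to\sigma_{\pm}^2:=\sigma_0^2+\bigl(\Delta_{\rho}(\theta'\mp\nu)\bigr)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
We may evolve with $\hat{H}'$. First let $c$ be any smooth function of compact support, so that $F_{\pm}$ are Schwartz functions. By (\ref{Asym}),
\[
 (e^{-i\phi\hat{H}'}\psi)_n=\frac{i^{n-1}F_-(\log n+\phi)+(-i)^{n-1}F_+(\log n-\phi)}{\sqrt{n}}+{\cal F}[cr_n/|g|](\phi)\,.
\]
Cauchy's estimates and integration by parts bound the last term by $C_Nn^{-3/4}|\phi|^{-N}$ for every $N$. As $\phi\to\pm\infty$, the term containing $F_{\mp}$ is bounded by $C_Nn^{-1/2}(1+\log n+|\phi|)^{-N}$. Both terms tend to zero in $\ell^2$, even after multiplication by $1+\log n+|\phi|$.

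Let $f$ be continuous with $|f(y)|\leq C(1+y^2)$, and put $y_n=\log n-|\phi|$. Then
\[
 \langle f(\hat{L}-|\phi|)\rangle=\sum_n\frac1nf(y_n)|F_{\pm}(y_n)|^2+o(1)\longrightarrow\int f(y)|F_{\pm}(y)|^2\md y\,.
\]
Indeed, on bounded intervals of $y$ the sum is a Riemann sum whose mesh tends to zero, and its tails are uniformly small. For bounded $f$, the limit extends to all $c\in L^2$ by density. For $f(y)=y$ and $f(y)=y^2$, it extends to compactly supported $c\in{\cal H}^1$ by the uniform bound of Lemma~\ref{l:Sob}(b).

It remains to compute the moments of $|F_{\pm}|^2$. For $h=ce^{\mp i\theta}$ we have, almost everywhere,
\[
 {\rm Im}(\bar{h}h')=\rho(\nu\mp\theta')\,,\qquad |h'|^2=((\sqrt{\rho})')^2+\rho(\nu\mp\theta')^2\,.
\]
Plancherel's formula now gives (\ref{Limits}).
\end{proof}

\begin{theo}\label{t:Range}
Assume (\ref{an}).
\begin{enumerate}
\item[(a)] Let $\psi$ be admissible, $\epsilon>0$, and $\sigma$ any number larger than the fluctuation $\Delta L$ of $\psi$. There is an admissible state with the same $\rho$ that has $\Delta L=\sigma$ at $\phi=0$, and whose $\langle\hat{L}\rangle$ differs from that of $\psi$ by less than $\epsilon$ at all times.
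\item[(b)] Let $\rho$ be a probability density with compact support in $[0,\infty)$ and $\sqrt{\rho}\in{\cal H}^1$. The pairs $(\sigma_-,\sigma_+)$ realized by admissible states with this $\rho$ are exactly those of the form
\begin{equation}\label{Range}
 \sigma_{\pm}=\sqrt{\sigma_0^2+\tau_{\pm}^2}\qquad\mbox{with}\qquad|\tau_+-\tau_-|\leq2\Delta_{\rho}\theta'\leq\tau_++\tau_-\,.
\end{equation}
\item[(c)] Let $-\alpha$ be the largest zero of the Airy function. Every positive-energy state with finite $\langle\hat{H}\rangle$ and $\langle\hat{L}^2\rangle$ obeys
\begin{equation}\label{Airy}
 \liminf_{\phi\to\pm\infty}\Delta L\geq\frac{2(\alpha/3)^{3/2}}{\langle\hat{H}\rangle}\approx\frac{1.376}{\langle\hat{H}\rangle}\,.
\end{equation}
The constant is optimal for either limit and every value of $\langle\hat{H}\rangle$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Choose $\lambda_0$ with $c(\lambda_0)\neq0$. For $0\leq t\leq1$ and $0<\ell\leq1$, define
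\[
 c_{t,\ell}(\lambda)=c(\lambda)\exp\bigl(it\zeta((\lambda-\lambda_0)/\ell)\bigr)\,.
\]
These amplitudes are admissible and have the same $\rho$. Since $c$ is bounded, $\|c_{t,\ell}-c\|_0\leq Ct\ell^{1/2}$ and $\|c_{t,\ell}-c\|_1\leq Ct\ell^{-1/2}$. The inequality $\|f\|_{1/2}^2\leq\|f\|_0\|f\|_1$ then gives $\|c_{t,\ell}-c\|_{1/2}\leq Ct$. By Lemma~\ref{l:Sob}(b) with $s=1/2$, the expectation value of $\hat{L}-|\phi|$ changes by at most $Ct$, uniformly in $\phi$ and $\ell$. Fix $t_0>0$ such that $Ct_0<\epsilon$.

Because $c$ is continuous and $c(\lambda_0)\neq0$, we have $\|c_{t_0,\ell}\|_1\to\infty$ as $\ell\to0$. By Lemma~\ref{l:Sob}(a), $\langle\hat{L}^2\rangle\to\infty$, while $\langle\hat{L}\rangle$ stays bounded. Fix $\ell$ such that $\Delta L>\sigma$ for $t=t_0$. By Lemma~\ref{l:Sob}(b), $\Delta L$ is continuous in $t$, so it equals $\sigma$ for some $t\in(0,t_0)$.

(b) The standard deviation $\Delta_{\rho}$ is the Hilbert norm on real $L^2(\rho)$ modulo constants. By (\ref{Limits}), $\tau_{\pm}$ are the distances of $\nu$ from the points $\pm\theta'$ in this space. The inequalities in (\ref{Range}) are the triangle inequalities for these three points.

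Conversely, assume these inequalities. Polynomials span an infinite-dimensional subspace, so there is a plane that contains $\theta'$ and is spanned by smooth functions. In this plane, the circles of radii $\tau_{\pm}$ around $\pm\theta'$ meet at some smooth $\nu$. The amplitude $c(\lambda)=\sqrt{\rho(\lambda)}\exp(i\int_0^{\lambda}\nu)$ realizes the given pair.

(c) The variance is lower semicontinuous under weak convergence. By Lemma~\ref{l:Scatt}, it suffices to bound the variance of $|F_{\pm}|^2$, which we may assume to be finite. Then $h=ce^{\mp i\theta}$ is in ${\cal H}^1$, and the variance equals $\int|h'-i\mu h|^2\md\lambda$ for a real constant $\mu$. This is at least $\int(|c|')^2\md\lambda$, and $|c|$ vanishes at the origin.

For $t>0$, the operator $-\md^2/\md\lambda^2+t^3\lambda$ on the half-line with Dirichlet condition has the ground state ${\rm Ai}(t\lambda-\alpha)$ with eigenvalue $\alpha t^2$. Hence
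\[
 \int(|c|')^2\md\lambda\geq\alpha t^2-t^3\langle\hat{H}\rangle\,.
\]
The choice $t=2\alpha/(3\langle\hat{H}\rangle)$ gives (\ref{Airy}). To approach equality, approximate the ground state in the form norm by compactly supported functions $\sqrt{\rho}$, rescale $\lambda$ to obtain the desired $\langle\hat{H}\rangle$, and choose $\nu=\pm\theta'$ in (\ref{Limits}).
\end{proof}

Part (a) establishes the conclusion of \cite{Fluct} for a fluctuation that exists, without a superposition of the two signs of $Q$. Part (b) implies $|\sigma_+-\sigma_-|\leq2\Delta_{\rho}\theta'$, a triangle inequality of the kind found in \cite{Recall}, and sharpens it to a complete description. The variational problem in (c) and its constant are those of the time--energy relation of Brunetti and Fredenhagen \cite{BF}. For the small energies of interest in \cite{NonBouncing,Fluct}, (\ref{Airy}) shows that large volume fluctuations at early and late times are unavoidable.

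\subsection{Example}

We return to the ordering $a_n=n$ of \cite{Fluct}. The example given there for $\delta=0$ has a Gaussian amplitude that is cut off at $\lambda=0$. Because of its jump, this amplitude is not locally in ${\cal H}^{1/2}$. For $\delta>0$, Lemma~\ref{l:Sob}(a) shows that even $\langle\hat{L}\rangle$ is then infinite. We therefore discuss the bounce for admissible states.

The recurrence has the generating function
\[
 \sum_{n\geq1}p_n(\lambda)t^{n-1}=(1-it)^{-1/2+i\lambda}(1+it)^{-1/2-i\lambda}
\]
of the Meixner--Pollaczek polynomials. Darboux's method, applied at $t=\mp i$, and a comparison with (\ref{Asym}) give
\begin{equation}\label{theta}
 g(\lambda)=\frac{2^{-1/2-i\lambda}}{\Gamma(\frac12-i\lambda)}\,,\qquad\theta'(\lambda)={\rm Re}\,\frac{\Gamma'}{\Gamma}(\tfrac12+i\lambda)-\log2\,.
\end{equation}
The range (\ref{Range}) is thus explicit. The volume generator of the ${\rm sl}(2,\R)$ algebra is $\hat{V}=\hat{n}-\frac12=|\hat{Q}/\hbar\delta+\frac12|$. Its expectation value is infinite in an admissible state, but its geometric mean ${\cal V}(\phi)=\exp\langle\log\hat{V}\rangle_{\psi(\phi)}$ is finite.

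\begin{prop}\label{p:Bounce}
For $a_n=n$, every admissible state obeys
\begin{equation}\label{Cosh}
 {\cal V}(\phi)\geq{\cal V}_0\cosh(\phi-\phi_0)\,,\qquad{\cal V}_0=\exp\Bigl\langle{\rm Re}\,\frac{\Gamma'}{\Gamma}(\tfrac12+i\lambda)\Bigr\rangle_{\rho}\,,\qquad\phi_0=\langle\nu\rangle_{\rho}\,,
\end{equation}
for all $\phi$. The ratio of the two sides tends to one as $\phi\to\pm\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:Scatt}, the probability of any bounded set of $n$ tends to zero as $\phi\to\pm\infty$, and so does $\langle\hat{L}-\log\hat{V}\rangle$. The claim about the ratio now follows from (\ref{Limits}) and (\ref{theta}).

Let $\hat{V}(\phi)=e^{i\phi\hat{H}'}\hat{V}e^{-i\phi\hat{H}'}$. Each sector carries a discrete-series representation of ${\rm sl}(2,\R)$ \cite{NonBouncing}. Its smooth vectors, the rapidly decreasing sequences, form an invariant core ${\cal S}$ for all $\hat{V}(\phi)$. From (\ref{Jacobi}) we find $[\hat{H}',[\hat{H}',\hat{V}]]=-\hat{V}$, so $\md^2\hat{V}(\phi)/\md\phi^2=\hat{V}(\phi)$ on ${\cal S}$. For $T>|\phi|$, it follows that
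\[
 \hat{V}(\phi)=X_-+X_+\quad\mbox{on }{\cal S}\,,\qquad X_{\pm}=\frac{\sinh(T\pm\phi)}{\sinh(2T)}\hat{V}(\pm T)\,.
\]

We now use the operator concavity of the logarithm, which applies to these unbounded operators for the following reason. If $X$ is self-adjoint with core ${\cal S}$ and has a positive lower bound, then
\begin{align*}
 \langle\log X\rangle&=\int_0^{\infty}\left((1+t)^{-1}-\langle(X+t)^{-1}\rangle\right)\md t\,,\\
 \langle(X+t)^{-1}\rangle&=\sup_{f\in{\cal S}}\bigl(2{\rm Re}(f,\psi)-(f,(X+t)f)\bigr)\,.
\end{align*}
The supremum is convex in $X$, so $\langle\log X\rangle$ is concave.

Put $\gamma_{\pm}=\exp\langle\log X_{\pm}\rangle$ and $q_{\pm}=\gamma_{\pm}/(\gamma_-+\gamma_+)$. Concavity, applied to $\hat{V}(\phi)=q_-(X_-/q_-)+q_+(X_+/q_+)$, gives
\[
 {\cal V}(\phi)\geq\gamma_-+\gamma_+=\frac{\sinh(T-\phi){\cal V}(-T)+\sinh(T+\phi){\cal V}(T)}{\sinh(2T)}\,.
\]
As $T\to\infty$, ${\cal V}(\pm T)\sim\frac12{\cal V}_0e^{T\mp\phi_0}$, and the right-hand side tends to ${\cal V}_0\cosh(\phi-\phi_0)$.
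\end{proof}

The scale ${\cal V}_0$ depends only on the energy distribution, so it is not changed by the arbitrarily large fluctuations constructed in Theorem~\ref{t:Range}(a). In the representation used in \cite{Fluct}, the geometric mean of the volume therefore bounces in every admissible state. This statement does not cover the continuous-series representations considered in \cite{NonBouncing}, in which the evolution mixes the two signs of $Q$.

\begin{thebibliography}{99}

\bibitem{BouncePert} M.~Bojowald, Large scale effective theory for cosmological bounces, Phys.\ Rev.\ D 75 (2007) 081301.

\bibitem{NonBouncing} M.~Bojowald, Non-bouncing solutions in loop quantum cosmology, arXiv:1906.02231.

\bibitem{Fluct} M.~Bojowald, Properties of fluctuating states in loop quantum cosmology, arXiv preprint, June 2019.

\bibitem{Varadarajan} M.~Varadarajan, On the resolution of the big bang singularity in isotropic loop quantum cosmology, arXiv:0812.0272.

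\bibitem{Domain} M.~Mart\'{\i}n-Benito and R.~B.~Neves, Solvable loop quantum cosmology: domain of the volume observable and semiclassical states, Phys.\ Rev.\ D 99 (2019) 043525, arXiv:1901.05091.

\bibitem{Kaminski} W.~Kami\'nski, The volume operator in loop quantum cosmology, arXiv:1906.07554.

\bibitem{APS} A.~Ashtekar, T.~Paw\l owski and P.~Singh, Quantum nature of the big bang: improved dynamics, Phys.\ Rev.\ D 74 (2006) 084003.

\bibitem{ACS} A.~Ashtekar, A.~Corichi and P.~Singh, Robustness of key features of loop quantum cosmology, Phys.\ Rev.\ D 77 (2008) 024046.

\bibitem{MMO} M.~Mart\'{\i}n-Benito, G.~A.~Mena Marug\'an and J.~Olmedo, Further improvements in the understanding of isotropic loop quantum cosmology, Phys.\ Rev.\ D 80 (2009) 104015.

\bibitem{Dressed} W.~Kami\'nski, M.~Kolanowski and J.~Lewandowski, Dressed metric predictions revisited, arXiv:1912.02556.

\bibitem{Elizaga} B.~Elizaga Navascu\'es, On the evolution of the volume in loop quantum cosmology, arXiv:2311.18066.

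\bibitem{PW} R.~E.~A.~C.~Paley and N.~Wiener, {\em Fourier Transforms in the Complex Domain}, American Mathematical Society, 1934.

\bibitem{Khalfin} L.~A.~Khalfin, Contribution to the decay theory of a quasi-stationary state, Sov.\ Phys.\ JETP 6 (1958) 1053.

\bibitem{Ingham} A.~E.~Ingham, A note on Fourier transforms, J.\ London Math.\ Soc.\ 9 (1934) 29.

\bibitem{Recall} W.~Kami\'nski and T.~Paw\l owski, Cosmic recall and the scattering picture of loop quantum cosmology, Phys.\ Rev.\ D 81 (2010) 084027, arXiv:1001.2663.

\bibitem{Yafaev} D.~R.~Yafaev, Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials, arXiv:2202.02087.

\bibitem{BK} P.~Bizeul and B.~Klartag, Polynomial approximation in $L^2$ of the double exponential via complex analysis, arXiv:2502.07448.

\bibitem{BF} R.~Brunetti and K.~Fredenhagen, Remarks on time-energy uncertainty relations, arXiv:quant-ph/0207048.

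\end{thebibliography}

\end{document}
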